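\documentclass[preprint,prl,amsmath,amssymb]{revtex4}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Universal crossover in the range of thermal entanglement near a quantum critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far thermal entanglement extends in XY chains near the quantum Ising critical point. The least separation that leaves the two sides of the chain in a separable state is $\ell=(v/\pi T)\ln[1/\max(T,\Delta)]+O(1/T)$, where $v$ is the critical velocity and $\Delta$ the energy gap. This law holds uniformly across the renormalized classical, quantum critical and quantum disordered regimes, with the same coefficient $1/\pi$ for every nonzero anisotropy. We prove exact separability beyond this distance and distillability below it.
\end{abstract}

\maketitle

A quantum critical point organizes the physics of a whole region of nonzero temperatures, in which the behavior depends on the ratio of the temperature $T$ to the gap $\Delta$ \cite{Sachdev}. Correlation functions describe this crossover well, but they do not tell which correlations are quantum. The entanglement of two spins is singular at the transition, although its range is short and depends on the model \cite{Osterloh}. Amico and Patan\`e carried this analysis to $T>0$ \cite{AP}. By data collapse they found scaling laws in $T/\Delta$ for the derivatives of the two-spin concurrence, and they noted that its short range rules out the usual analysis in terms of a length. Larger blocks stay entangled over longer distances, up to sharp thresholds that have been observed numerically in the Ising chain \cite{Javanmard} and in the vacuum of lattice scalar fields \cite{Klco}. Lengths of order $1/T$ have been associated with quantum coherence \cite{Coherence} and with key distribution \cite{Garratt}. For general chains, Kuwahara and Saito proved that an entanglement measure decays on a scale $O(1/T^2)$ \cite{KS}. Scalet then proved that two half-chains become exactly separable beyond a finite \emph{entanglement length} \cite{Scalet}. This was strengthened in Ref.~\cite{Pilatowsky}, with a bound on the length that is doubly exponential in $1/T$.

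To our knowledge, the actual size of the entanglement length near a quantum critical point has not been determined. Our aim is to find it for the models of Ref.~\cite{AP}. We obtain a universal crossover law that is proved analytically, applies to regions of any size, and does not depend on the choice of an entanglement measure. At the critical field the length grows as $T^{-1}\ln(1/T)$, so entanglement reaches farther than the thermal correlation length by a diverging factor.

We consider the chain \cite{LSM}
\begin{equation}
H=-\frac12\sum_j\left(\gamma_+\sigma^x_j\sigma^x_{j+1}+\gamma_-\sigma^y_j\sigma^y_{j+1}+a\,\sigma^z_j\right),\qquad \gamma_\pm=\frac{1\pm\gamma}{2},
\label{model}
\end{equation}
with $0<\gamma\le1$ and $\beta=1/T$. Its dispersion is $\varepsilon(k)=[(a-\cos k)^2+\gamma^2\sin^2k]^{1/2}$. The critical point is $a=1$, with velocity $v=\gamma$. Near it the gap is $\Delta=|a-1|$, which is also the crossover temperature $T_{cross}$ of Ref.~\cite{AP}.

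Split the infinite chain into $A=\{x\le0\}$, $I=\{1,\dots,r\}$ and $B=\{x>r\}$. The entanglement length $\ell$ is the least $r$ for which the Gibbs state, reduced to any finite part of $A\cup B$, is separable between $A$ and $B$. Separability then holds for all larger $r$. For small $\omega\ge0$ let $\kappa_\omega$ be the small nonnegative root of $\varepsilon^2(i\kappa)=-\omega^2$, and define
\begin{equation}
\xi=\frac1{\kappa_{\pi T}}\simeq\frac{v}{\sqrt{\Delta^2+\pi^2T^2}},\qquad
L(\kappa)=\frac{\beta}{2\pi}\int_{-\infty}^{\infty}\frac{\varepsilon(k)\,dk}{k^2+\kappa^2},\qquad
\ell_*=L(1/\xi).
\label{defs}
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{For each $0<\gamma\le1$ there are $\delta,C>0$ such that, for $0<T\le\delta$ and $\Delta\le\delta$,}
\begin{equation}
-C\xi\ln\left(2+\frac{\Delta}{T}\right)\le\ell-\ell_*\le
\begin{cases}C\xi,&a\ge1,\\ C/T,&a<1.\end{cases}
\label{main}
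\end{equation}
\emph{For $r\le\ell_*-C\xi\ln(2+\Delta/T)$, Bell pairs can be distilled from finite blocks of $A$ and $B$. In particular, uniformly in this neighborhood of the critical point,}
\begin{equation}
\frac{\pi T\ell}{v}=\ln\left[T^{-1}Q\!\left(\frac{T}{T_{cross}}\right)\right]+O(1),\qquad Q(x)=\min(1,x).
\label{law}
\end{equation}

\medskip
Equation (\ref{law}) has the logarithmic form proposed in Ref.~\cite{AP} for the field derivative of the concurrence. There the power of $T$ was non-universal, whereas here it is $-1$ for every $\gamma$. To deduce (\ref{law}) from (\ref{main}), note that $\varepsilon$ is bounded and equals $v|k|+O(\Delta+k^2)$ for $|k|\le1$. Since $\Delta\xi=O(1)$, this gives $\ell_*=(\beta v/\pi)\ln\xi+O(\beta)$.

Below, $c$ and $C$ are positive constants that depend only on $\gamma$, and $\delta$ is chosen last. We only need separations $r\ge\ell_*/2$, so $r/\beta$ is as large as we wish when $\delta$ is small.

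We begin with the fermionic description. On an open chain, let $p_j=(\prod_{i<j}\sigma^z_i)\sigma^x_j$ and $q_j=(\prod_{i<j}\sigma^z_i)\sigma^y_j$. Then $H=\frac i2\sum M_{jk}p_jq_k$, where $M$ is tridiagonal with $M_{jj}=a$, $M_{j+1,j}=-\gamma_+$ and $M_{j,j+1}=-\gamma_-$. For $f=(f_1,f_2)$ put $\psi(f)=\sum_j[f_1(j)p_j-if_2(j)q_j]$. One has
\[
[H,\psi(f)]=\psi(hf),\qquad h=\begin{pmatrix}0&M\\M^T&0\end{pmatrix},\qquad \{\psi(f)^\dagger,\psi(g)\}=2\langle f,g\rangle,
\]
so that $\|\psi(f)\|\le\sqrt2\|f\|$. The Gibbs state $\rho$ obeys Wick's theorem with
\begin{equation}
\langle\psi(f)^\dagger\psi(g)\rangle=\langle f,(1+\Gamma)g\rangle,\qquad\Gamma=\tanh(\beta h/2).
\label{cov}
\end{equation}
The state of the infinite chain is the local limit of these states. Since $\|h\|\le3$, we have $1\pm\Gamma\ge e^{-3\beta}$.

Let $\Gamma_A$, $\Gamma_B$ and $\Gamma_{AB}$ be the blocks of $\Gamma$. For $u$ supported in $A$ define
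\begin{equation}
N(u)=\max_\pm\langle u,(1\pm\Gamma_A)^{-1}u\rangle^{1/2},\qquad \|u\|\le N(u)\le e^{3\beta/2}\|u\|,
\label{N}
\end{equation}
and likewise in $B$. The reflection $(Rf)(r+1-x)=(-f_2(x),f_1(x))$ maps $A$ onto $B$ and anticommutes with $h$. Thus $\Gamma_BR=-R\Gamma_A$ and $N(Ru)=N(u)$.

In the infinite chain, the correlations across $I$ can be resolved into Matsubara modes. With $\omega=n\pi T$ and $n$ a positive integer,
\begin{equation}
\begin{gathered}
\tanh\frac{\beta x}2=4T\sum_{n\ \rm odd}\frac{x}{x^2+\omega^2},\qquad
\coth\frac{\beta x}2=\frac{2T}{x}+4T\sum_{n\ \rm even}\frac{x}{x^2+\omega^2},\\
\sech\frac{\beta x}2=4T\sum_{n\ \rm odd}\frac{(-1)^{(n-1)/2}\omega}{x^2+\omega^2}.
\end{gathered}
\label{series}
\end{equation}
The symbol of $h^2$ is the scalar $\varepsilon^2=\Delta^2+2(\gamma^2+a-1)y+(1-\gamma^2)y^2$, where $y=1-\cos k$. Fix a small $\omega_0$ depending only on $\gamma$. For $\omega\le\omega_0$, the polynomial $\varepsilon^2+\omega^2$ has a simple root at $y=1-\cosh\kappa_\omega$. Here $\kappa_\omega$ increases with $\omega$, $\kappa_\omega^2$ is smooth in $(a,\omega^2)$, and $\kappa_\omega=v^{-1}(\Delta^2+\omega^2)^{1/2}[1+O(\Delta+\omega)]$. The other root is absent or lies below $-c$. Partial fractions give the kernel of $(h^2+\omega^2)^{-1}$ as
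\begin{equation}
G_\omega(x)=\alpha_\omega e^{-\kappa_\omega|x|}+O\big((1+\omega)^{-4}e^{-c|x|}\big),\qquad x\ne0,
\label{green}
\end{equation}
with $c/\kappa_\omega\le\alpha_\omega\le C/\kappa_\omega$. We allow $\omega=0$ only when $a>1$. For $\omega>\omega_0$, Eq.~(\ref{green}) holds without its first term, because $(\varepsilon^2+\omega^2)^{-1}-\omega^{-2}$ is analytic and $O(\omega^{-4})$ in a fixed strip around the real $k$ axis.

Put $M_\pm(\zeta)=a-\gamma_\pm\zeta-\gamma_\mp/\zeta$. At $\zeta=z\equiv e^{-\kappa_\omega}$ we have $M_+M_-=-\omega^2$ and $M_+-M_-=2\gamma\sinh\kappa_\omega$. Hence $M_+\ge0\ge M_-$ (by continuity if $\omega=0$) and $|M_\pm|\le C\kappa_\omega$. For $x\le0$ define
\[
e_1(x)=\sqrt{M_+}\,z^{-x}\,(1,0),\qquad e_2(x)=\sqrt{|M_-|}\,z^{-x}\,(0,1),\qquad \Pi_\omega=e_1e_1^T+e_2e_2^T .
\]
Applying $h$ to (\ref{green}) gives
\begin{equation}
\big[h(h^2+\omega^2)^{-1}\big]_{AB}R=\alpha_\omega e^{-\kappa_\omega(r+1)}\,\Pi_\omega+\text{remainder}.
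\label{modes}
\end{equation}
After the sums (\ref{series}) are performed, the absolute values of all entries of the remainder add up to at most $Ce^{-cr}$. For small $\delta$ this is less than $e^{-13\beta}$. Each remaining mode contributes a \emph{positive} operator of rank at most two.

Entanglement is decided by comparing these correlations with the thermal fluctuations inside $A$ and $B$. The following estimate makes that comparison, and it is the source of the length $\ell_*$.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\omega\le\omega_0$, $\kappa=\kappa_\omega$ and $S=\kappa L(\kappa)$.}

\emph{(i) $\Pi_\omega\le Ce^S(1\pm\Gamma_A)$, and hence $N(e_1)^2,N(e_2)^2\le Ce^S$.}

\emph{(ii) If $\omega>0$, then $\Pi_\omega\ge c(\omega/\kappa)^2e^S(1+\Gamma_A)$ as forms on some two-dimensional subspace.}

\medskip\noindent\emph{Proof.} For periodic $\varphi$, let ${\cal P}[\varphi]=\pi^{-1}\int_{-\infty}^\infty\kappa\varphi(k)(k^2+\kappa^2)^{-1}dk$. This is the Poisson average of the unit disk at the point $z$. Its density with respect to $dk/2\pi$ is at most $C/\kappa$, and $S={\cal P}[\beta\varepsilon/2]$.

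(i) Both forms are real, so it suffices to take $f$ real and finitely supported in $A$. Let $\hat f(\zeta)=\sum_{x\le0}f(x)\zeta^{-x}$ and
\[
F(\zeta)=\zeta\big[M_+(\zeta)\hat f_1(\zeta)^2-M_-(\zeta)\hat f_2(\zeta)^2\big].
\]
This is a polynomial, and $F(z)=z\langle f,\Pi_\omega f\rangle$. On the circle $\zeta=e^{ik}$ the symbol of $h$ is $\left(\begin{smallmatrix}0&M_-\\M_+&0\end{smallmatrix}\right)$, with $M_-=\overline{M_+}$ and $|M_\pm|=\varepsilon$. The components of $\hat f$ along its eigenvectors are $f_\pm=(\hat f_1\pm M_-\hat f_2/\varepsilon)/\sqrt2$, so $|F|=2\varepsilon|f_+f_-|$. Writing $t=\tanh(\beta\varepsilon/2)$, the inequality of arithmetic and geometric means gives
\[
\langle f,(1\pm\Gamma)f\rangle=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\big[(1\pm t)|f_+|^2+(1\mp t)|f_-|^2\big]\ge\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{e^{-\beta\varepsilon/2}|F|}{\varepsilon}.
\]
Since $\ln|F|$ is subharmonic, Jensen's inequality yields
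\[
F(z)\le e^{{\cal P}[\ln|F|]}\le e^{S+{\cal P}[\ln\varepsilon]}\,{\cal P}\!\left[\frac{e^{-\beta\varepsilon/2}|F|}{\varepsilon}\right]\le\frac C\kappa\,e^{S+{\cal P}[\ln\varepsilon]}\langle f,(1\pm\Gamma)f\rangle .
\]
Finally, $\varepsilon\le\Delta+|k|$ and $\Delta\le C\kappa$ give $e^{{\cal P}[\ln\varepsilon]}\le({\cal P}[\sqrt\varepsilon])^2\le C\kappa$.

(ii) We use matrix spectral factorization \cite{WM}. A continuous positive definite matrix function on the circle equals $W^\dagger W$, where $W$ and $W^{-1}$ are bounded and analytic in the disk. Apply this to the symbol of $1+\Gamma$, whose determinant is $\sech^2(\beta\varepsilon/2)$. As $\ln|\det W|$ is bounded and harmonic,
\[
|\det W(z)|^{-2}=e^{{\cal P}[\ln\cosh^2(\beta\varepsilon/2)]}\ge e^{2S}/4 .
\]
For $b\in\mathbb C^2$ take $\hat f(\zeta)=\sqrt{1-z^2}\,(1-z\zeta)^{-1}W(\zeta)^{-1}b$. Then $f$ is supported in $A$ and $\langle f,(1+\Gamma)f\rangle=|b|^2$. As a form in $b$, $\langle f,\Pi_\omega f\rangle$ has determinant
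\[
\omega^2(1-z^2)^{-2}|\det W(z)|^{-2}\ge c(\omega/\kappa)^2e^{2S}.
\]
Its larger eigenvalue is at most $Ce^S$ by (i), which bounds the smaller one from below. $\square$

\medskip
We now prove that entanglement is present up to the distance stated in the Theorem. By positivity of the terms (\ref{modes}), we may keep only $\omega=\pi T$ in $\Gamma_{AB}R$. On the subspace of Lemma 1(ii),
\[
{\rm Re}\,\langle f,\Gamma Rf\rangle\ge\big[c(T\xi)^3e^{(\ell_*-r)/\xi}-e^{-10\beta}\big]\langle f,(1+\Gamma)f\rangle .
\]
Since $T\xi\ge c/(2+\Delta/T)$, the bracket exceeds $2$ for $r=\lfloor\ell_*-C\xi\ln(2+\Delta/T)\rfloor$ with $C$ large. This $r$ is at least $\ell_*/2$ for small $\delta$.

Choose a basis $f,f'$ of the subspace that is orthonormal for $1+\Gamma_A$. Let $O_A$ be $\psi(f)\psi(f')$ minus its mean, and let $O_B$ be $\psi(Rf)^\dagger\psi(Rf')^\dagger$ minus its mean. Both are even in the fermions, so they carry no Jordan--Wigner string and act only on the spins of $A$ and of $B$, respectively. Wick's theorem and $\Gamma_BR=-R\Gamma_A$ give $\langle O_A^\dagger O_A\rangle=\langle O_B^\dagger O_B\rangle=1$. Moreover, $|\langle O_AO_B\rangle|$ is the modulus of the determinant of $\Gamma R$ in this basis, which is at least $4$. Therefore
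\begin{equation}
|\langle O_AO_B\rangle|^2>\langle O_A^\dagger O_A\rangle\langle O_B^\dagger O_B\rangle,
\label{witness}
\end{equation}
and this persists when $f,f'$ are truncated to a long finite block.

Inequality (\ref{witness}) is an entanglement criterion of a known type \cite{Witness}, and it also implies distillability. Let $\rho_{AB}$ be the state of the two blocks and $O=O_A+\lambda(O_B^T)^\dagger$. Then
\[
\Tr(\rho_{AB}^{T_B}O^\dagger O)=\langle O_A^\dagger O_A\rangle+|\lambda|^2\langle O_B^\dagger O_B\rangle+2{\rm Re}\,\bar\lambda\langle O_AO_B\rangle ,
\]
which is negative for a suitable $\lambda$. Evaluating the trace in a product basis shows that $\rho_{AB}^{T_B}$ has negative expectation in some vector $O^\dagger|i\rangle|j\rangle$. This vector has Schmidt rank at most two, and any state with this property is distillable \cite{Horodecki}. The same blocks serve for all smaller $r$, so the lower bound is proved.

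We turn to separability. Two difficulties arise: the reduced spin state is not Gaussian, because of the string across $I$ \cite{String}, and on the ordered side it is far from a product state. We work on a finite open chain $AIB$ and later let both ends recede. Let $P_A,P_I,P_B$ be the products of $\sigma^z$ over the three parts, and let $P=P_AP_IP_B$. For an operator $Y$ on $AB$, write $Y^{e,o}=(Y\pm P_AYP_A)/2$. We measure $Y$ relative to the marginals, using the norms
\[
\|Y\|_*=\big\|(\rho_A\otimes\rho_B)^{-1/2}\,Y\,(\rho_A\otimes\rho_B)^{-1/2}\big\|,\qquad
\|Y\|_\pi=\inf\sum_i\|Y_i\|_* ,
\]
where the infimum is over decompositions $Y=\sum_iY_i$ into product operators. The two norms agree on products. Both are invariant under multiplication by $P_A$ or $P_B$.

Our criterion is a variant of the separable ball around the identity \cite{Ball}, which is also the starting point of Ref.~\cite{Scalet}:
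\begin{equation}
\|\rho_{AB}-\rho_A\otimes\rho_B\|_\pi<1\quad\Longrightarrow\quad\rho_{AB}\text{ is separable.}
\label{ball}
\end{equation}
Indeed, every contraction is an average of two unitaries. After conjugation by $(\rho_A\otimes\rho_B)^{-1/2}$, the state is therefore a positive combination of $1$ and of operators $1+\frac12(U_A\otimes U_B+{\rm h.c.})$ with $U_A,U_B$ unitary. Each of these is nonnegative and diagonal in a product basis.

For a matrix $X$ with rows in $A$ and columns in $B$, let $\nu(X)$ be the infimum of $\sum_iN(u_i)N(u_i')$ over decompositions $X=\sum_iu_iu_i'^T$. By (\ref{N}), $\nu(X)\le e^{3\beta}\sum|X_{ij}|$.

\medskip\noindent\textbf{Lemma 2.} \emph{Suppose that $h$ is invertible and $[\coth(\beta h/2)]_{AB}=X_0+X'$, with $X_0$ of rank at most one. If $\nu(\Gamma_{AB})$ and $\nu(X')$ are at most $\nu\le1$, then $\|\rho^e_{AB}\|_*\le1+C\nu$ and}
\begin{equation}
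\|\rho_{AB}-\rho_A\otimes\rho_B\|_\pi\le\|\rho^o_{AB}\|_*+C\nu .
\label{reduce}
\end{equation}
\emph{If $X_0=0$, the first term on the right can be omitted.}

\medskip\noindent\emph{Proof.} Let $\chi_i$ run over the $p_j$ and $q_j$. A tilde denotes the Jordan--Wigner operators of the shortened chain $AB$. Thus $\chi_i=\tilde\chi_i$ in $A$ and $\chi_i=P_I\tilde\chi_i$ in $B$. For $Y$ commuting with $P$, define ${\cal E}(Y)$ by expanding $Y$ in monomials, deleting those with a factor in $I$, replacing $\chi$ by $\tilde\chi$, and multiplying by $2^r$. A monomial carries the string $P_I$ exactly when it has an odd number of factors in $B$. Checking each monomial gives ${\cal E}(Y)=(\Tr_IY)^e+(\Tr_IP_IY)^o$. With $V={\cal E}(P\rho)$, this implies
\begin{equation}
\rho_{AB}^e={\cal E}(\rho)^e,\qquad V^o=P_AP_B\,\rho^o_{AB},\qquad V^e=P_AP_B(\Tr_IP_I\rho)^e .
\label{sectors}
\end{equation}
The operator $P\rho$ has nonzero trace because $h$ is invertible. Since $P$ anticommutes with the fermions, the normalized $P\rho$ obeys Wick's theorem and (\ref{cov}) with $\coth$ in place of $\tanh$.

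For $u$ supported in $A$ or in $B$, define the map
\[
D(u)Y=\tfrac12\big[\tilde\psi(u)Y+P_AP_BYP_AP_B\,\tilde\psi(u)\big].
\]
This is exterior multiplication. Its version $D_i$, with $\tilde\chi_i$ in place of $\tilde\psi(u)$, multiplies a monomial by $\tilde\chi_i$ if that factor is absent and annihilates it otherwise. In particular, these maps anticommute. For $Y=\rho$ or $P\rho$, Wick's theorem reads \cite{Bravyi}
\[
{\cal E}(Y)\propto\exp\Big(\sum_{i<j}y_{ij}D_iD_j\Big)1,\qquad y_{ij}=\Tr(Y\chi_j\chi_i)/\Tr Y .
\]
To a matrix $X=\sum_i u_iu_i'^T$ associate the map $\hat X=\sum_i D(\tau u_i)D(u_i')$, where $\tau(u_1,u_2)=(u_1,-u_2)$. Separating the terms of the exponent that join $A$ to $B$, and using $\hat X_0^2=0$, we get
\begin{equation}
{\cal E}(\rho)=e^{\hat\Gamma_{AB}}(\rho_A\otimes\rho_B),\qquad V=e^{\hat X'}U,\qquad U=(1+\hat X_0)(Y_A\otimes Y_B),
\label{gauss}
\end{equation}
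for some even operators $Y_A,Y_B$. Both $U^e=Y_A\otimes Y_B$ and $U^o=\hat X_0U^e$ are product operators. We will need nothing else about them.

The marginal $\rho_A$ is Gaussian. Hence $\rho_A^{\mp1/2}\psi(u)\rho_A^{\pm1/2}=\psi(e^{\pm K/2}u)$, with $e^K=(1+\Gamma_A)/(1-\Gamma_A)$. This operator has norm at most $2N(u)$, and the same holds in $B$. As $\tilde\psi(u)$ is a product operator, multiplying by it on either side increases $\|\cdot\|_*$ and $\|\cdot\|_\pi$ by a factor of at most $2N(u)$. Also $N(\tau u)=N(u)$, because $\tau\Gamma\tau=-\Gamma$. So $\hat X$ has norm at most $4\nu(X)$ for both norms.

Put $t=e^{4\nu}-1\le C\nu$. Equations (\ref{sectors}) and (\ref{gauss}) give $\|\rho^e_{AB}-\rho_A\otimes\rho_B\|_\pi\le t$, and hence $\|\rho^e_{AB}\|_*\le1+t$. Positivity of $\rho$ gives $\pm\rho^o_{AB}\le\rho^e_{AB}$ and $\pm(\Tr_IP_I\rho)^e\le\rho^e_{AB}$. Therefore $\|V\|_*\le2(1+t)$.

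From $U=e^{-\hat X'}V$ we obtain $\|U-V\|_*\le Ct$ and $\|U\|_*\le C$. Because $U^e$ and $U^o$ are products, also $\|U\|_\pi\le C$, and so $\|V-U\|_\pi\le Ct$. Finally,
\[
\|\rho^o_{AB}\|_\pi=\|V^o\|_\pi\le\|U^o\|_*+Ct\le\|\rho^o_{AB}\|_*+Ct ,
\]
and $U^o=0$ when $X_0=0$. $\square$

\medskip
The odd part $\rho^o_{AB}$ contains the correlations of the order parameter, which need not be small. To use (\ref{ball}) we must show that its norm stays below one. The idea is that a fermion inserted in $I$ reverses the sign of $\rho^o_{AB}$, and that such a fermion is already present with a thermal weight of order $e^{-\beta\Delta}$.

\medskip\noindent\textbf{Lemma 3.} \emph{Under the assumptions of Lemma 2, let $w=(w_1,0)$ be a real unit vector and $u=\sech(\beta h/2)w=u_A+u_I+u_B$. If $\eta=N(u_A)^2+N(u_B)^2\le1$, then}
\begin{equation}
\|\rho^o_{AB}\|_*\le1-\|u\|^2/24+C(\nu+\eta).
\label{slack}
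\end{equation}

\noindent\emph{Proof.} Since $\sech$ is even, $u$ is real with $u_2=0$. So $\psi(u)$, $\psi(u_A)$, $\psi(u_I)$ and $\psi(u_B)$ are Hermitian. We have $\rho^{-1/2}\psi(u)\rho^{1/2}=\psi(e^{\beta h/2}u)$ and $\|e^{\beta h/2}u\|\le2$. Hence $\psi(u)\rho\psi(u)\le8\rho$. Writing $u_I=u-u_A-u_B$, the Cauchy--Schwarz inequality gives
\[
\psi(u_I)\rho\psi(u_I)\le24\rho+3\psi(u_A)\rho\psi(u_A)+3\psi(u_B)\rho\psi(u_B).
\]
Now trace over $I$. The operator $\psi(u_I)$ is $P_A$ times a Hermitian operator on $I$ whose square is $s=\|u_I\|^2\le1$. The left side therefore becomes $sP_A\rho_{AB}P_A$. The last two terms become $3\tilde\psi(u_A)\rho_{AB}\tilde\psi(u_A)+3\tilde\psi(u_B)\rho_{AB}\tilde\psi(u_B)$, whose norm $\|\cdot\|_*$ is at most $12\eta\|\rho_{AB}\|_*\le C\eta$. Thus
\[
s(\rho^e_{AB}-\rho^o_{AB})\le24(\rho^e_{AB}+\rho^o_{AB})+C\eta\,\rho_A\otimes\rho_B .
\]
Conjugation by $P_A$ gives the same inequality with $\rho^o_{AB}$ reversed in sign. Together they imply $(24+s)\|\rho^o_{AB}\|_*\le(24-s)(1+C\nu)+C\eta$. By (\ref{N}), $s\ge\|u\|^2-\eta$, and (\ref{slack}) follows. $\square$

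\medskip
It remains to estimate $\nu$ and $\eta$, and this can be done in the infinite chain. The functions $\tanh(\beta x/2)$, $\sech(\beta x/2)$ and $\Phi(x)=\coth(\beta x/2)-2T/x$ are analytic near $[-3,3]$. Polynomials therefore approximate them there at a geometric rate. Since $h$ is banded, the entries of the corresponding matrices decay exponentially, uniformly in the length of the chain, and converge as its ends recede. Their $AB$ blocks thus converge in the norm $\sum|X_{ij}|$. Also, $\Gamma_A$ and $\Gamma_B$ converge strongly and $1\pm\Gamma\ge e^{-3\beta}$, so $N(u)$ converges. The bounds below consequently hold for long finite chains, up to an arbitrarily small additive error. Separability then passes to the limit, because the separable states of two finite blocks form a closed set.

Let $r=\ell_*+d$ with $d\ge\xi$. The function $L$ is decreasing, so $L(\kappa_\omega)\le\ell_*$ for $\omega\ge\pi T$. Equations (\ref{series}) and (\ref{modes}) and Lemma 1(i) give
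\begin{equation}
\nu(\Gamma_{AB}),\ \nu(\Phi(h)_{AB})\le C\!\sum_{\pi T\le\omega\le\omega_0}\frac{T}{\kappa_\omega}e^{-\kappa_\omega d}+e^{-10\beta}\le Ce^{-d/2\xi}+e^{-10\beta}.
\label{nubound}
\end{equation}
In the last step we used $T/\kappa_\omega\le T\xi$, $\kappa_\omega d\ge d/2\xi+c\omega\xi$, and $\sum_\omega e^{-c\omega\xi}\le C/(T\xi)$. The zero-frequency term $2Th^{-1}$ of $\coth(\beta h/2)$ is treated in two cases.

Suppose first that $a-1\ge T$. Every open chain has $\|M-a\|\le1$, so the spectrum of $h$ lies in $\Delta\le|x|\le3$, and the limiting argument applies to $h^{-1}$ as well. We can use (\ref{modes}) with $\omega=0$. Here $c\le\kappa_0\xi\le1$, and $\varepsilon\le C(\kappa_0+|k|)$ gives
\[
L(\kappa_0)-\ell_*\le C\beta\,\frac{\kappa_{\pi T}^2-\kappa_0^2}{\kappa_0^2}\le\frac{CT}{\Delta^2}\le C\xi .
\]
This mode therefore adds at most $Ce^{-cd/\xi}+e^{-10\beta}$ to (\ref{nubound}). Lemma 2 with $X_0=0$ and the criterion (\ref{ball}) show that $\rho_{AB}$ is separable once $d\ge C\xi$.

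Suppose next that $a-1<T$. Number the sites of the open chain from $1$ to $n$. The $k\times k$ principal blocks of $M$ have determinants
\[
\theta_k=\frac{\lambda_+^{k+1}-\lambda_-^{k+1}}{\lambda_+-\lambda_-},\qquad\lambda_\pm=\frac{a\pm\sqrt{a^2-1+\gamma^2}}2=\gamma_\pm+O(\Delta).
\]
Thus $\lambda_+^k\le\theta_k\le C\lambda_+^k$, and $h$ is invertible. For $i\in A$ and $j\in B$, the only nonzero entries of $(h^{-1})_{AB}$ are
\[
(M^{-1})_{ji}=\gamma_+^{\,j-i}\,\frac{\theta_{i-1}\theta_{n-j}}{\theta_n},\qquad
(M^{-1})_{ij}=\gamma_-^{\,j-i}\,\frac{\theta_{i-1}\theta_{n-j}}{\theta_n}.
\]
The first family forms a matrix of rank one, and we take $X_0$ to be $2T$ times this matrix. The second is $O((\gamma_-/\lambda_+)^{j-i})=O(e^{-c(j-i)})$, so it adds at most $e^{-10\beta}$ to (\ref{nubound}). Lemma 2 then applies with $\nu\le Ce^{-d/2\xi}+Ce^{-10\beta}$.

In Lemma 3 choose $w_1(y)\propto\max\{0,\beta-|y-(r+1)/2|\}$. Then $\sum_y|w_1(y)|\le C\sqrt\beta$ and $\|hw\|\le\Delta+C/\beta$. Jensen's inequality gives
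\[
\|u\|^2\ge\langle w,e^{-\beta|h|}w\rangle\ge e^{-\beta\|hw\|}\ge ce^{-\beta\Delta}.
\]
To bound the tails of $u$, insert (\ref{green}) into the series for $\sech$. The support of $w$ is at distance at least $r/2-\beta$ from $A$. The vector $\omega z^{-x}(1,0)$ equals $\sqrt{|M_-|}\,e_1$, so by Lemma 1(i) its norm $N$ is at most $C\sqrt{\kappa_\omega}\,e^{\kappa_\omega\ell_*/2}$. For $d\ge4\beta$ we obtain
\[
N(u_A)\le C\sum_{\pi T\le\omega\le\omega_0}\sqrt{\frac T{\kappa_\omega}}\;e^{-\kappa_\omega(d-2\beta)/2}+e^{-10\beta}\le Ce^{-d/8\xi}+e^{-10\beta},
\]
where we used $T/\kappa_\omega\le C$ and $\sum_\omega e^{-\kappa_\omega\beta/2}\le C$. Reflection, with $e_2$ in place of $e_1$, gives the same bound for $u_B$. Combining (\ref{reduce}) and (\ref{slack}),
\[
\|\rho_{AB}-\rho_A\otimes\rho_B\|_\pi\le1-ce^{-\beta\Delta}+Ce^{-d/4\xi}+Ce^{-10\beta}.
\]
Since $\beta/\xi\ge c(1+\beta\Delta)$, the right side is less than one when $d\ge C\beta$ and $\delta$ is small. Hence $\ell\le\ell_*+C/T$. For $0\le a-1<T$ we have $1/T\le C\xi$, and the proof of the Theorem is complete.

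We can now compare $\ell$ with the correlation length of the order parameter \cite{Sachdev}. At $a=1$ that length is $4v/\pi T$, so the entanglement length exceeds it by the factor $\frac14\ln(1/T)+O(1)$. For $T\ll\Delta$ the gap replaces the temperature inside the logarithm, and $\ell\simeq(v/\pi T)\ln(1/\Delta)$ on both sides of the transition. In the quantum disordered regime this is far longer than the correlation length, which saturates at $v/\Delta$. In the renormalized classical regime the correlation length grows exponentially in $\Delta/T$, and the correlations that survive beyond $\ell$ are those of a separable state.

On the disordered side, the relative error in (\ref{main}) vanishes as $T\to0$ even at fixed field. For the Ising chain, $\gamma=1$, we have $\kappa_0=\ln a$ and $\varepsilon=|a-e^{ik}|$. The Poisson average of $\varepsilon$ then gives
\begin{equation}
\lim_{T\to0}T\ell=\frac{(a-a^{-1})\,{\bf K}(1/a)}{\pi\ln a},\qquad1<a\le1+\delta,
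\end{equation}
where ${\bf K}$ is the complete elliptic integral of the first kind as a function of its modulus. This limit approaches $\pi^{-1}\ln(8/\Delta)$ as $\Delta\to0$.

In summary, the entanglement crossover near the quantum Ising critical point is governed by a diverging length with a universal leading form. The thresholds for separability, for positivity of the partial transpose and for distillability all lie within the window (\ref{main}). The scale inside the logarithm of (\ref{law}) is the exchange energy, so $T\ell/v$ diverges in the continuum limit. This agrees with the persistence of entanglement at all distances in thermal states of relativistic fields \cite{Narnhofer}.

Some questions remain open. We have not determined the term of order $1/T$ in the quantum critical and renormalized classical regimes. The Theorem locates the boundary of entanglement but gives no useful estimate of its amount, which may be extremely small near $\ell$. The proof also relies on free fermions. Since the leading term of (\ref{law}) involves only the velocity, the temperature and the gap, it would be interesting to know whether it holds for the interacting members of the Ising universality class.

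\end{document}
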